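\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\oo[1]{\mathrel{{}_{#1}}}
\DeclareMathOperator{\Spann}{Span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cend}{Cend}

\title[A short proof of the conformal Burnside theorem]
{A short proof of the Burnside theorem for conformal
endomorphisms over a linear algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group with coordinate algebra $H$, and let
$\Cend_n$ be the algebra of conformal endomorphisms of $H^n$.
Kolesnikov proved that an irreducible conformal subalgebra of $\Cend_n$
becomes an essential left ideal after multiplication by regular functions.
We give a short self-contained proof, based on the observation that
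$\Cend_n$ is the tensor product of a space of columns and a space of rows,
with left multiplication acting on the columns only.
We also shorten the description of irreducible subalgebras over a finite
group.
\end{abstract}

\maketitle

\subsection*{Introduction}

Conformal algebras arose in the work of V.~Kac on vertex algebras \cite{K1}.
The role of the matrix algebra in their theory is played by the algebra
$\Cend_n$ of conformal endomorphisms of the module $\Bbbk[T]^n$.
By the classical Burnside theorem, a nonzero irreducible subalgebra of
$\mathbb M_n(\Bbbk)$ over an algebraically closed field is the whole
algebra, and Kac asked for the corresponding description of irreducible
subalgebras of $\Cend_n$. Boyallian, Kac and Liberati \cite{BKL} settled
several cases, and Kolesnikov \cite{Ko1} gave the complete answer.
The first step in \cite{Ko1} is to show that an irreducible subalgebra,
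multiplied by all polynomials, is a left ideal.
A version of this step in several variables is \cite[Theorem~3]{Ko2}.

In \cite{Ko3}, Kolesnikov replaced the affine line with an arbitrary linear
algebraic group~$G$, and $\Bbbk[T]$ with $H=\Bbbk[G]$.
The main result of that paper \cite[Theorem~4]{Ko3} states that
$C_1=(1\otimes H\otimes E)C$ is an essential left ideal of $\Cend_n$
for every irreducible conformal subalgebra~$C$.
The proofs known to us \cite{Ko1,Ko2,Ko3} all pass through a dense
subalgebra of a topological algebra of operators.
In \cite{Ko3}, one finds a normal form for these operators, uses it to
define their action on $\Cend_n$, and proves that the action is continuous.
The Jacobson density theorem and a passage to the limit then show that $C_1$
is a left ideal. Its form is taken from a separate classification of left
ideals, and Goldie theory shows that it is essential.

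In this paper we prove the same theorem without any of these steps.
We write a conformal endomorphism as a matrix function of two points
$x,y\in G$. Such a function is a sum of products $u(x)w(y)$ of a column and
a row, so that $\Cend_n=M\otimes N$, where $M$ and $N$ are the spaces of
columns and rows over~$H$. In these coordinates the conformal product is
\[
 a\oo{g}(u\otimes w)=a(g)u\otimes w .
\]
Thus $C_1$ is a submodule of a direct sum of copies of the simple
module~$M$, and this forces $C_1=M\otimes N_0$. This one equality shows
both that $C_1$ is a left ideal and what its form is. Essentiality reduces
to solving linear equations over a field.

Several ingredients come from earlier work. The variable $y$ is implicit in
the descriptions of left ideals in \cite{BKL,Ko1,Ko3}, and the proof of
\cite[Lemma~5]{Ko3} treats the elements that do not depend on $y$ column by
column. We retain the eigenvalue argument of \cite[Lemma~6]{Ko3} and the
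annihilator submodule from \cite[Lemma~7]{Ko3}.
The description of submodules in a sum of copies of a simple module is
classical \cite{Bou}; it rests on the same splitting argument as the usual
proof of the density theorem. Our contribution is to apply it directly to
the whole of $\Cend_n$ by means of the factorization above.
All these ingredients are proved below. At the end we deduce the description
of irreducible subalgebras over a finite group \cite[Theorem~6]{Ko3}.

\subsection{Conformal endomorphisms as functions of two variables}

Throughout, $\Bbbk$ is an algebraically closed field of any characteristic,
and tensor products are taken over~$\Bbbk$.
Let $G$ be a linear algebraic group, not necessarily connected, with
identity~$e$, and let $H=\Bbbk[G]$. Denote by $M$ and $N$ the $H$-modules of
columns and rows of length $n\ge1$ over~$H$, and by $E$ the identity matrix.
We regard columns, rows and matrices over $H$ as functions on~$G$, and put
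$(L_gf)(x)=f(gx)$.

\begin{defn}[\cite{Ko3}]
A {\em conformal endomorphism\/} of $M$ is a map $a:G\to\End_\Bbbk M$ such
that for each $u\in M$ the function $g\mapsto a(g)u$ is regular
(i.e., given by an element of $H\otimes M$), and
\[
 a(g)(fu)=(L_gf)\,a(g)u,\qquad f\in H,\ g\in G.
\]
These maps form the conformal algebra $\Cend_n$, with operations
\[
 (ha)(g)=h(g^{-1})a(g),\qquad (a\oo{g}b)(z)=a(g)b(zg^{-1}),
 \qquad h\in H,\ g,z\in G.
\]
\end{defn}

An $H$-submodule $C\subseteq\Cend_n$ is a {\em conformal subalgebra\/} if
$(C\oo{g}C)\subseteq C$ for all $g\in G$, and a {\em left ideal\/} if
$(\Cend_n\oo{g}C)\subseteq C$ for all $g\in G$.

\begin{prop}\label{prop:two}
The relation
\begin{equation}\label{eq:action}
 (a(g)u)(x)=\hat a(x,gx)\,u(gx),\qquad u\in M,
\end{equation}
defines a linear bijection $a\mapsto\hat a$ from $\Cend_n$ onto
$\mathbb M_n(\Bbbk[G\times G])$. Under this bijection,
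\begin{equation}\label{eq:operations}
 ha\mapsto h(xy^{-1})\,\hat a(x,y),\qquad
 (a\oo{g}b)\mapsto \hat a(x,gx)\,\hat b(gx,y).
\end{equation}
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $M$, and let $A(g,x)$ be the
matrix with columns $(a(g)e_j)(x)$. By the definition of a conformal
endomorphism, $A$ is regular on $G\times G$ and $(a(g)u)(x)=A(g,x)u(gx)$.
Conversely, this formula defines a conformal endomorphism for every
regular~$A$. It remains to put $\hat a(x,y)=A(yx^{-1},x)$.
The first rule in \eqref{eq:operations} is immediate, and the second
follows from
\[
 \big(a(g)b(zg^{-1})u\big)(x)=\hat a(x,gx)\,\hat b(gx,zx)\,u(zx). \qedhere
\]
\end{proof}

From now on we identify $a$ with $\hat a$. Since
$\Bbbk[G\times G]=H\otimes H$, the map $u\otimes w\mapsto u(x)w(y)$ also
identifies $M\otimes N$ with $\mathbb M_n(\Bbbk[G\times G])$.
Comparing \eqref{eq:action} and \eqref{eq:operations}, we obtain
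\begin{equation}\label{eq:key}
 \Cend_n=M\otimes N,\qquad a\oo{g}(u\otimes w)=a(g)u\otimes w .
\end{equation}

Let us translate the notation in which the theorem is stated in \cite{Ko3}.
There $\Cend_n$ is written as
$H\otimes\mathbb M_n(H)=H\otimes H\otimes\mathbb M_n(\Bbbk)$, where
$h\otimes B$ is the map $g\mapsto h(g^{-1})BL_g$. For us this is the
function $h(xy^{-1})B(x)$. In particular, the ordinary product with
$1\otimes f\otimes E$ is multiplication by~$f(x)$.
The transformation $\mathcal F$ is defined by
$\mathcal F(h\otimes B)=\sum_i hp_i\otimes B_i$, where
$B(g^{-1}x)=\sum_i p_i(g)B_i(x)$. Substituting $g=xy^{-1}$, we see that
$\mathcal F(h\otimes B)$ is the function $h(xy^{-1})B(y)$.

Any two of the three maps $x$, $y$, $xy^{-1}$ define an automorphism of the
variety $G\times G$. Hence $\Bbbk[G\times G]$ is spanned by each of the
three families
\begin{equation}\label{eq:span}
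 f(x)h(y),\qquad f(x)h(xy^{-1}),\qquad f(y)h(xy^{-1})\qquad (f,h\in H).
\end{equation}
A left ideal $B_0$ of $\mathbb M_n(H)$ satisfies $HB_0=B_0$, so the first
and third families give
\begin{equation}\label{eq:F}
 \mathcal F(H\otimes B_0)=\Spann\{f(x)B(y)\mid f\in H,\ B\in B_0\}.
\end{equation}

\subsection{Modules of columns and rows}

The two lemmas of this section involve only ordinary modules.

\begin{lem}\label{lem:tensor}
Let $S\subseteq\End_\Bbbk M$ be a subalgebra that contains the
multiplications by all elements of $H$, and suppose $M$ is a simple
$S$-module. Let $S$ act on $M\otimes N$ through the first factor.
Then every $S$-submodule $D\subseteq M\otimes N$ is equal to
$M\otimes N_0$, where $N_0=\{w\in N\mid M\otimes w\subseteq D\}$.
\end{lem}

\begin{proof}
An endomorphism $\varphi\in\End_SM$ is $H$-linear, so it is a matrix
over~$H$. Let $\lambda$ be an eigenvalue of $\varphi(e)$.
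The values at $e$ of the elements of $(\varphi-\lambda)M$ lie in a proper
subspace of $\Bbbk^n$. Hence this submodule is proper, so it is zero and
$\varphi=\lambda$. Taking coordinates in a $\Bbbk$-basis of $N$, we conclude
that every $S$-linear map $M\to M\otimes N$ has the form
$u\mapsto u\otimes w'$. (Only finitely many coordinates are nonzero, as the
image of one nonzero $u$ shows.)

The module $M\otimes N$ is a sum of simple modules, so $D$ is a direct
summand. Indeed, choose a subspace $N'\subseteq N$ maximal with
$D\cap(M\otimes N')=0$; then each simple module $M\otimes w$, $w\ne0$, has
nonzero intersection with $D\oplus(M\otimes N')$ and so lies in it.
Let $\pi$ be the $S$-linear projection onto~$D$. Then $D$ is the sum of the
images of the maps $u\mapsto\pi(u\otimes w)$, $w\in N$, and each of these
images has the form $M\otimes w'$.
\end{proof}

For $w\in N$ and $u\in M$, let $wu\in H$ be the usual product of a row and
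a column.

\begin{lem}\label{lem:rows}
Let $N_0\subseteq N$ be an $H$-submodule such that $N_0u\ne0$ for every
nonzero $u\in M$. Then $dN\subseteq N_0$ for some $d\in H$ which is not a
zero divisor.
\end{lem}

\begin{proof}
The irreducible components of $G$ are disjoint, so
$H=H_1\oplus\dots\oplus H_m$, where each $H_i$ is a domain.
Let $K_i$ be its field of fractions. The rows in $H_iN_0$ span $K_i^n$.
Otherwise they would annihilate a nonzero column over $K_i$, and clearing
denominators would give a nonzero column $u$ over $H_i$ with $N_0u=0$.
Express the standard basis of $K_i^n$ through these rows and clear
denominators again. This gives $0\ne d_i\in H_i$ with $d_iN\subseteq N_0$.
Take $d=d_1+\dots+d_m$.
\end{proof}

\subsection{Irreducible subalgebras of the conformal algebra $\Cend_n$}

\begin{defn}
A nonzero conformal subalgebra $C\subseteq\Cend_n$ is {\em irreducible\/} if
$0$ and $M$ are the only $H$-submodules of $M$ invariant under all operators
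$a(g)$, $a\in C$, $g\in G$.
\end{defn}

The requirement $C\ne0$ is tacit in \cite{Ko3}. It follows from the
condition on submodules unless $G=\{e\}$ and $n=1$, and in that case it is
needed already for the classical Burnside theorem.
A left ideal of $\mathbb M_n(H)$ is {\em essential\/} if it meets every
nonzero left ideal nontrivially.

\begin{thm}[{\cite[Theorem~4]{Ko3}}]\label{thm:main}
For every irreducible conformal subalgebra $C\subseteq\Cend_n$, the space
\[
 C_1=(1\otimes H\otimes E)C=\Spann\{f(x)c\mid f\in H,\ c\in C\}
\]
is a left ideal of $\Cend_n$. It is equal to $\mathcal F(H\otimes B_0)$ for
an essential left ideal $B_0$ of $\mathbb M_n(H)$, and $B_0$ contains $dE$
for some $d\in H$ which is not a zero divisor.
\end{thm}

\begin{proof}
Let $S\subseteq\End_\Bbbk M$ be the algebra generated by the multiplications
by elements $f\in H$ and by the operators $a(g)$, $a\in C$, $g\in G$.
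Since $C$ is irreducible, $M$ is a simple $S$-module.
By \eqref{eq:key}, these generators act on $M\otimes N$ as $b\mapsto f(x)b$
and $b\mapsto(a\oo{g}b)$. They preserve $C_1$, because
\[
 a\oo{g}(f(x)c)=f(gx)(a\oo{g}c)
\]
by \eqref{eq:operations}. Therefore Lemma~\ref{lem:tensor} gives
\[
 C_1=M\otimes N_0 .
\]

The space $C_1$ is closed under multiplication by the functions
$h(xy^{-1})$, since $C$ is. Together with \eqref{eq:key}, this shows that
$C_1$ is a left ideal. It is also closed under multiplication by the
functions $f(x)$, hence, by \eqref{eq:span}, by the functions $f(y)$.
Thus $N_0$ is an $H$-submodule of $N$, and the matrices with all rows in
$N_0$ form a left ideal $B_0$ of $\mathbb M_n(H)$. By \eqref{eq:F},
$\mathcal F(H\otimes B_0)=M\otimes N_0=C_1$.

Finally, consider the $H$-submodule $M'=\{u\in M\mid N_0u=0\}$.
Since $C\subseteq M\otimes N_0$, formula \eqref{eq:action} gives $a(g)M'=0$
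for all $a\in C$, $g\in G$. So $M'$ is invariant, and it is proper because
$C\ne0$. Hence $M'=0$, and Lemma~\ref{lem:rows} gives $dE\in B_0$, where
$d$ is not a zero divisor. For every nonzero left ideal $I$ of
$\mathbb M_n(H)$ we have $0\ne dI\subseteq I\cap B_0$, so $B_0$ is
essential.
\end{proof}

For the trivial group we have $C_1=C$ and $d\in\Bbbk^*$, and we recover the
Burnside theorem. For the affine line, $H$ is a principal ideal domain, so
$C_1=\mathbb M_n(\Bbbk[x,y])Q(y)$ with $\det Q\ne0$. This is the equality
from which the classification in \cite{Ko1} starts; we do not reprove the
subsequent case analysis of that paper.

Now let $G$ be finite, and let $T_g\in H$ be the characteristic function of
$g\in G$. The proof of the next theorem follows \cite{Ko3} up to the
normalization of the component~$A_e$. The remaining computations are
replaced by the choice of an invertible element in each component.

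\begin{thm}[{\cite[Theorem~6]{Ko3}}]\label{thm:finite}
Suppose $G$ is finite and $C\subseteq\Cend_n$ is an irreducible conformal
subalgebra. Then there are an automorphism $\theta$ of $\Cend_n$, a subgroup
$G_1\subseteq G$, and functions $\chi_g:G\to\Bbbk^*$, $g\in G$, such that
\[
 \theta(C)=\bigoplus_{g\in G}T_g\otimes\chi_gV\otimes\mathbb M_n(\Bbbk),
 \qquad
 \frac{\chi_g\,L_{g^{-1}}\chi_h}{\chi_{gh}}\in V\quad(g,h\in G),
\]
where $V\subseteq H$ is the algebra of functions constant on each
coset~$xG_1$.
\end{thm}

With $\chi(g,x)=\chi_g(x)$, this is the algebra denoted by $C_{G_1,\chi}$
in \cite{Ko3}.

\begin{proof}
The $T_g$ are orthogonal idempotents with sum $1$, so
$C=\bigoplus_g T_g\otimes A_g$ for some subspaces
$A_g\subseteq\mathbb M_n(H)$. By \eqref{eq:operations},
\[
 (T_g\otimes s)\oo{g^{-1}}(T_h\otimes t)=T_{gh}\otimes s\,L_{g^{-1}}t .
\]
The element $d$ of Theorem~\ref{thm:main} is invertible since $\dim H<\infty$.
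Hence $C_1=\Cend_n$, that is, $HA_g=\mathbb M_n(H)$ for all~$g$.
We obtain
\begin{equation}\label{eq:graded}
 A_g\,L_{g^{-1}}A_h\subseteq A_{gh},\qquad
 \{s(x)\mid s\in A_g\}=\mathbb M_n(\Bbbk)\qquad(g,h,x\in G).
\end{equation}

In particular, $A_e$ is an algebra, and evaluation at any point maps it onto
$\mathbb M_n(\Bbbk)$. Write $x\sim y$ if the evaluations at $x$ and $y$ have
the same kernel in~$A_e$. They then differ by an automorphism of
$\mathbb M_n(\Bbbk)$, which is inner. By the Chinese remainder theorem, the
values at pairwise inequivalent points can be prescribed independently.
So there is $P:G\to\mathrm{GL}_n(\Bbbk)$ with
$PA_eP^{-1}=V\otimes\mathbb M_n(\Bbbk)$, where $V$ is the algebra of
functions constant on the equivalence classes.
By \eqref{eq:operations}, the map
$\theta:a(x,y)\mapsto P(x)a(x,y)P(y)^{-1}$ is an automorphism of $\Cend_n$,
and it preserves the properties \eqref{eq:graded}.
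Replace $C$ with~$\theta(C)$.

Now $A_e$ contains the constant matrix units, so \eqref{eq:graded} gives
\[
 A_g=V_g\otimes\mathbb M_n(\Bbbk),\qquad V_e=V,\qquad
 V_g\,L_{g^{-1}}V_h\subseteq V_{gh},
\]
where each $V_g\subseteq H$ is a space of functions with no common zero.
As $\Bbbk$ is infinite, $V_g$ is not a finite union of proper subspaces, and
so it contains a nowhere vanishing function~$\chi_g$.
The inclusion $V_g\,L_{g^{-1}}\chi_{g^{-1}}\subseteq V$ shows that
$\dim V_g\le\dim V$. Since $V\chi_g\subseteq V_g$, we get $V_g=\chi_gV$.

The inclusion $\chi_g\,L_{g^{-1}}V\subseteq V_g=\chi_gV$ now shows that $V$
is invariant under left shifts. Hence so is the relation $\sim$, and its
classes are the cosets $xG_1$ of a subgroup~$G_1$.
Finally, $\chi_g\,L_{g^{-1}}\chi_h\in V_{gh}=\chi_{gh}V$.
\end{proof}

\end{document}
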